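\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\PP}{\mathsf{P}}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}

\title{The optimal constant in the subcubic-tree approximation of treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czerwi\'nski, Nadara, and Pilipczuk proved that a graph of treedepth at least $Cab$ and treewidth less than $a$ contains a subcubic tree of treedepth at least $b$, where $C\approx 2.283$. We show that $C=1$ suffices and that no smaller constant does.

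More precisely, every graph of treedepth $d$ and treewidth $t\ge1$ contains a subcubic tree of treedepth more than $d/(t+1)+\log_2(t+1)-1$. For all $d>t\ge 1$, one cannot guarantee $d/t+\log_2 t+2$. There is also no $t$ for which the denominator $t+1$ can be replaced by $t$.

For trees we find the optimal constant under every degree bound $\Delta\ge3$: a tree of treedepth $d$ has a subtree of maximum degree at most $\Delta$ and treedepth more than $\frac{\Delta-2}{\Delta-1}\,d$.
\end{abstract}

\section{Introduction}

The \emph{treedepth} $\td(G)$ of a graph $G$ is the least number of rounds needed to delete all its vertices, if in each round we may delete one vertex from every connected component. It is one of the basic parameters in the theory of sparse graphs~\cite{sparsity}. Large treewidth $\tw(G)$ forces large treedepth, and so do long paths and deep binary trees.

Kawarabayashi and Rossman~\cite{KR} showed that, up to a polynomial, there are no other obstructions. A graph of treewidth less than $k$, with no subdivided full binary tree of depth $k$ and no path of length $2^k$, has treedepth $\Oh(k^5\log^2k)$. Czerwi\'nski, Nadara, and Pilipczuk~\cite{CNP} lowered this to $\Oh(k^3)$ as a consequence of a theorem on \emph{subcubic} trees, that is, trees of maximum degree at most $3$. Let $s(G)$ be the largest treedepth of a subcubic tree contained in $G$ as a subgraph, and let $\varphi=(1+\sqrt5)/2$.

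\begin{theorem}[\cite{CNP}]\label{thm:cnp}
Every graph $G$ satisfies $s(G)\ge \log_3(\varphi)\cdot\frac{\td(G)}{\tw(G)+1}$.
\end{theorem}

Their proof has two steps. A bramble argument gives a tree of treedepth at least $\td(G)/(\tw(G)+1)$, with no control over its degrees. An analysis of Sch\"affer's ranking algorithm~\cite{Schaffer} then finds a subcubic subtree that keeps a fraction $\log_3\varphi\approx0.438$ of the treedepth.

Later, Groenland, Joret, Nadara, and Walczak~\cite{GJNW} proved an analogue for pathwidth, and Hatzel et al.~\cite{HJMPUW} bounded treedepth in terms of pathwidth and the length of a longest path. Both results are tight up to a constant factor. We know of no improvement of Theorem~\ref{thm:cnp} itself. The recent extension to annotated graphs by Dumas et al.~\cite{torso} follows the same two steps and incurs the same loss in the second.

\paragraph*{Our results.}
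We remove the factor $\log_3\varphi$ altogether.

\begin{theorem}\label{thm:main}
Every graph $G$ of treewidth at most $t$ satisfies
\[ \td(G)\le\sum_{i=0}^{s(G)-1}\min\{2^i,\,t+1\}. \]
In particular, $G$ contains a subcubic tree of treedepth at least $\frac{\td(G)}{\tw(G)+1}$.
\end{theorem}

Thus a graph of treedepth at least $ab$ has treewidth at least $a$ or contains a subcubic tree of treedepth at least $b$. The small terms of the sum give a further gain, which is more than a constant factor when $\td(G)=o(\tw(G)\log\tw(G))$. All logarithms without a subscript are binary.

\begin{corollary}\label{cor:log}
Every graph $G$ satisfies $s(G)>\frac{\td(G)}{\tw(G)+1}+\log(\tw(G)+1)-1$.
\end{corollary}

These bounds are sharp in the following three senses.

\begin{theorem}\label{thm:tight}
\leavevmode
\begin{enumerate}[(a)]
\item For every $d\ge1$ there is a tree $T$ of treedepth $d$ with $s(T)\le d/2+\log d+2$.
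\item For all $d>t\ge1$ there is a graph of treewidth $t$ and treedepth $d$ in which every subtree has treedepth less than $d/t+\log t+2$.
\item For every $t\ge1$ there are $\varepsilon>0$ and graphs $G$ of treewidth $t$ and arbitrarily large treedepth with $s(G)\le(1-\varepsilon)\,\td(G)/t$.
\end{enumerate}
\end{theorem}

By~(a) and~(b), the inequality $\td(G)\le(\tw(G)+1)\,s(G)$ cannot be improved by any constant factor, either for trees or for graphs of large treewidth. By~(c), there is no value of the treewidth for which $\tw(G)+1$ can be replaced by $\tw(G)$. Moreover, Corollary~\ref{cor:log} and~(b) determine the least value of $s(G)$ over graphs of treewidth $t$ and treedepth $d$ up to an additive error of $3+d/(t^2+t)$.

For trees we also obtain the optimal constant for every degree bound.

\begin{theorem}\label{thm:trees}
Let $\Delta\ge3$. Every tree of treedepth $d$ contains a subtree of maximum degree at most $\Delta$ and treedepth at least
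\[ d-\left\lfloor\frac{d-1}{\Delta-1}\right\rfloor, \]
and one can be found in polynomial time. For all $d$ and $\Delta$, this is optimal up to an additive term $1+\log d$.
\end{theorem}

Theorem~\ref{thm:trees} shows that improving only the second step of~\cite{CNP} cannot take the constant beyond $1/2$. We therefore build the subcubic tree directly in $G$. We split the graph recursively and record by \emph{ports} where the tree built inside a piece must be joined to the rest. If the ports overload a set $S$ of vertices, we delete $S$. This costs at most $|S|$ in treedepth but lowers the number of ports by at least $|S|$. Hence the difference between the two quantities does not decrease, and this difference is our potential. Our splitting step refines the bramble argument of~\cite{CNP}. To reroute trees we adapt the exchange argument for bounded-degree trees due to Win~\cite{Win} and to F\"urer and Raghavachari~\cite{FR}.

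\medskip

Section~\ref{sec:prelims} contains preliminaries. In Section~\ref{sec:trees} we prove the positive part of Theorem~\ref{thm:trees}, which shows the use of ports in the simplest setting. Section~\ref{sec:reroute} develops the rerouting tools, and Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:log}. All examples are in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple. Connected graphs, and the graphs in the statements above, are nonempty. A \emph{subtree} is a subgraph that is a tree, and \emph{disjoint} means vertex-disjoint.

The treedepth of a graph is the maximum over its components, and $\td(G)=1+\min_v\td(G-v)$ if $G$ is connected. Treedepth is monotone under taking subgraphs, and $\td(G)\ge\tw(G)+1$. We use the following standard facts; see~\cite[Chapter~6]{sparsity}.
\begin{enumerate}[label=(T\arabic*)]
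\item\label{T:del} $\td(G-S)\ge\td(G)-|S|$ for every vertex set $S$.
\item\label{T:two} A connected graph with two disjoint subgraphs of treedepth at least $k$ has treedepth at least $k+1$.
\item\label{T:log} A tree on $n$ vertices has treedepth at most $1+\log n$. The path on $2^j$ vertices has treedepth $j+1$.
\item\label{T:dfs} In a connected graph $G$, every vertex is an end of a path on at least $\td(G)$ vertices. (Consider a depth-first search tree rooted at that vertex.)
\end{enumerate}

Treewidth enters the proof of Theorem~\ref{thm:main} only through the next lemma.

\begin{lemma}\label{lem:sep}
Let $m\ge1$ and let $H$ be a connected graph with $\tw(H)\le t$ and $\td(H)\ge m+t+1$. Then $H$ has disjoint connected induced subgraphs $A_1,A_2$ such that
\[ \td(A_i)\ge m\quad\text{and}\quad\td(H-V(A_i))\ge m+1\qquad\text{for }i=1,2. \]
\end{lemma}
\begin{proof}
If two connected induced subgraphs of treedepth at least $m+1$ are disjoint, we take them. So assume that all such subgraphs pairwise intersect. Take a tree decomposition of width at most $t$ in which adjacent bags are distinct, and hence share at most $t$ vertices. By the Helly property of subtrees of a tree, some bag $X$ meets all these subgraphs. Thus every component of $H-X$ has treedepth at most $m$, and by~\ref{T:del} some component has treedepth exactly $m$.

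Let $A$ be any component of $H-X$ of treedepth $m$. Its neighborhood $N(A)$ lies in the intersection of $X$ with an adjacent bag. So we can choose $Y$ with $N(A)\subseteq Y\subseteq X$, $|Y|\le t$, and $|X\setminus Y|\le1$. By~\ref{T:del}, some component $B$ of $H-Y$ has treedepth at least $m+1$. As $A$ is a component of $H-Y$ of treedepth $m$, it is disjoint from $B$. Hence $\td(H-V(A))\ge m+1$. Moreover $\td(B-X)\ge m$, so $H-X$ has a second component of treedepth $m$. Any two such components are as required.
\end{proof}

An \emph{instance} is a pair $(H,\pi)$, where $H$ is a connected graph and $\pi:V(H)\to\{0,1,2,\dots\}$ satisfies $|\pi|:=\sum_v\pi(v)\ge1$. We say that $v$ carries $\pi(v)$ \emph{ports}. One should think of a port as an edge that leaves $H$ and has already been placed in the tree under construction.

The \emph{load} of a vertex $v$ in a subtree $R$ is $\deg_R(v)+\pi(v)$. A subtree \emph{connects the ports} if it contains every $v$ with $\pi(v)>0$. In a minimal subtree that connects the ports, all loads are at most $|\pi|$, because different edges at a vertex lead to different ports.

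\section{Bounded-degree subtrees of trees}\label{sec:trees}

Fix $\Delta\ge3$, and put $m=\Delta-1$ and $f(d,p)=d-\lfloor(d+p-2)/m\rfloor$. The positive part of Theorem~\ref{thm:trees} is the case $|\pi|=1$ of the following lemma.

\begin{lemma}\label{lem:trees}
Let $(T,\pi)$ be an instance in which $T$ is a tree, $\td(T)\ge d\ge1$, and $|\pi|\le m$. One can find in polynomial time a subtree that connects the ports, has all loads at most $\Delta$, and has treedepth at least $f(d,|\pi|)$.
\end{lemma}
\begin{proof}
Let $p=|\pi|$. We use induction on $d$. Since $f(1,p)=1$, for $d=1$ a minimal subtree connecting the ports suffices.

Let $d\ge2$. There is an edge $e$ such that both components $T_1,T_2$ of $T-e$ have treedepth at least $d-1$ (see also~\cite{DGT}). Indeed, let each vertex $v$ select an incident edge that leads to a component of $T-v$ of treedepth at least $d-1$. There are fewer edges than vertices, so some edge is selected twice.

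Define $\pi_i$ by restricting $\pi$ to $T_i$ and adding a port at the end of $e$ in $T_i$. Suppose first that $|\pi_1|,|\pi_2|\le m$. As $|\pi_i|\le p+1$, induction gives subtrees of $T_1$ and $T_2$ of treedepth at least $f(d-1,p+1)=f(d,p)-1$. We join them by $e$. The loads do not change, and by~\ref{T:two} the treedepth is at least $f(d,p)$.

Otherwise $p=m$ and, by symmetry, $|\pi_1|=\Delta$ and $|\pi_2|=1$. We take a minimal subtree connecting the ports of $T_1$, apply induction to $T_2$, and join the two trees by $e$. The treedepth is at least $f(d-1,1)=f(d,m)$.

The edge $e$ can be found with the algorithm of~\cite{Schaffer}. The two recursive calls concern disjoint trees, so the running time is polynomial.
\end{proof}

\section{Rerouting subcubic trees}\label{sec:reroute}

Let $(H,\pi)$ be an instance. A \emph{$\pi$-tree} is a subtree of $H$ that connects the ports and has all loads at most $3$. A vertex of load $3$ is \emph{full}, and a vertex of load $1$ is a \emph{stub}. Load $0$ does not occur. The loads of an $n$-vertex $\pi$-tree sum to $2n-2+|\pi|$, so
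\begin{equation}\label{eq:count}
|\pi|=2+\#\{\text{full vertices}\}-\#\{\text{stubs}\}.
\end{equation}
A $\pi$-tree without stubs is \emph{pruned}. If $|\pi|\ge2$, then every stub is a leaf without ports, so every $\pi$-tree contains a pruned one.

\paragraph*{Regions.}
A \emph{region} of a $\pi$-tree $R$ is a connected induced subgraph $C$ of $H$ such that $R\cap C$ is a (nonempty) tree. We view it as an instance $(C,\pi_C)$, where $\pi_C(v)$ is $\pi(v)$ plus the number of edges of $R$ from $v$ to vertices outside $C$. Then $R\cap C$ is a $\pi_C$-tree, and its vertices have the same loads as in $R$.

We may \emph{substitute} any $\pi_C$-tree $R'$ of $C$ for $R\cap C$, and the result is a $\pi$-tree of $H$. The regions of $R'$, and the regions of $R$ disjoint from $C$, are regions of the new tree with unchanged ports. In particular, substitutions in disjoint regions can be made independently.

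\paragraph*{Barriers.}
A \emph{barrier} of a $\pi$-tree $R$ is a nonempty set $S$ of full vertices such that no component of $H-S$ contains two components of $R-S$. Every component $C$ of $H-S$ that meets $R$ is then a region. If $R$ is pruned, then~\eqref{eq:count}, applied to $R$ and to $R\cap C$, gives
\begin{equation}\label{eq:barrier}
|S|\le|\pi|-2\qquad\text{and}\qquad 2\le|\pi_C|\le|\pi|-|S|.
\end{equation}
An instance is \emph{flexible} if it has a $\pi$-tree and no pruned $\pi$-tree has a barrier. By~\eqref{eq:barrier}, every instance with at most two ports is flexible. The \emph{surplus} of $(H,\pi)$ is $\td(H)-|\pi|$. Both notions apply to regions.

Our first lemma says that barriers can be removed without losing surplus, unless the tree misses a subgraph of large treedepth.

\begin{lemma}\label{lem:descent}
Let $x\ge0$, let $(H,\pi)$ be an instance that has a $\pi$-tree, and let $A$ be a subgraph of $H$ with $\td(A)\ge x+|\pi|$. Then there is a $\pi$-tree $R$ such that
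\begin{enumerate}[(i)]
\item $R$ has a flexible region of surplus at least $x$, or
\item $\td(A-V(R))\ge x+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|V(H)|$. If $(H,\pi)$ is flexible, then~(i) holds with the region $H$. Otherwise some pruned $\pi$-tree $R$ has a barrier $S$. By~\ref{T:del} and~\eqref{eq:barrier}, some component $A'$ of $A-S$ satisfies
\[ \td(A')\ge x+|\pi|-|S|\ge x+2. \]
If $A'$ is disjoint from $R$, then~(ii) holds. Otherwise the component $C$ of $H-S$ that contains $A'$ is a region, and $\td(A')\ge x+|\pi_C|$ by~\eqref{eq:barrier}. We apply induction to $(C,\pi_C)$ and $A'$, and substitute the resulting tree into $R$.
\end{proof}

We next show that a tree without barriers can be rerouted. This is a version of the exchange argument of~\cite{Win,FR}, which we prove in the form we need. Consider a graph $J$ with integer \emph{capacities} $c(v)$. A subtree $R$ is \emph{admissible} if $\deg_R(v)\le c(v)$ for all $v\in V(R)$. A vertex of $R$ is \emph{saturated} if equality holds.

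\begin{lemma}\label{lem:exchange}
Let $R$ be an admissible subtree of a connected graph $J$. Suppose that the vertices outside $R$ are pairwise nonadjacent and have capacity $2$. Then one of the following holds.
\begin{enumerate}[(i)]
\item There is a nonempty set $S$ of saturated vertices of $R$ such that no component of $J-S$ contains two components of $R-S$.
\item For every $v\in V(J)$, there is an admissible subtree that contains $V(R)\cup\{v\}$ and in which $v$ is not saturated.
\end{enumerate}
\end{lemma}
\begin{proof}
For $U\subseteq V(J)$, write $R[U]$ for the subgraph of $R$ induced by $U\cap V(R)$. Call $U$ a \emph{cluster} if $J[U]$ is connected, $R[U]$ is a tree, and every $v\in U$ can be \emph{freed inside $U$}. By this we mean that $J[U]$ has a subtree $T$ containing $(U\cap V(R))\cup\{v\}$ such that replacing $R[U]$ by $T$ turns $R$ into an admissible tree in which $v$ is not saturated. Such a replacement changes no degree outside $U$, so replacements in disjoint clusters do not interfere.

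Every unsaturated vertex of $R$ forms a cluster by itself. Among the families $\mathcal U$ of pairwise disjoint clusters that cover all these vertices, choose one with the largest union and, subject to that, with the fewest members.

First, no uncovered vertex $z\notin V(R)$ has a neighbor $u$ in a cluster $U\in\mathcal U$. Otherwise we could free $z$ by freeing $u$ and adding the edge $uz$, so $U\cup\{z\}$ would be a cluster.

Second, no edge $uu'$ joins distinct clusters $U,U'\in\mathcal U$. Suppose that one does. In $R$, contract $R[W]$ to a single node for every $W\in\mathcal U$, and let $Q$ be the path from $U$ to $U'$ in the resulting tree. Let $U^*$ consist of the vertices of all clusters on $Q$ and all uncovered vertices on $Q$. Then $J[U^*]$ is connected and $R[U^*]$ is a tree. The covered vertices of $U^*$ can be freed as before. If $Q$ has an uncovered vertex $w$, then $uu'\notin E(R)$. To free $w$, free $u$ inside $U$ and $u'$ inside $U'$, and add the edge $uu'$. This creates a unique cycle, which lies in $U^*$ and passes through $w$. Delete an edge of the cycle at $w$. Thus $U^*$ is a cluster, contrary to the choice of $\mathcal U$.

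Let $S$ be the set of uncovered vertices of $R$; all of them are saturated. By the two observations, each component of $J-S$ is a cluster or a single vertex outside $R$. So~(i) holds if $S\ne\emptyset$. If $S=\emptyset$, then $V(J)$ is a cluster, and~(ii) holds.
\end{proof}

To apply this lemma to a $\pi$-tree $R$ of $H$, let $J_R$ be the graph obtained from $H$ by contracting each component $D$ of $H-V(R)$ to a vertex $z_D$. Give capacity $3-\pi(v)$ to each $v\in V(R)$ and capacity $2$ to each $z_D$. For $S\subseteq V(R)$, the components of $J_R-S$ correspond to those of $H-S$. Hence outcome~(i) of Lemma~\ref{lem:exchange}, for $J_R$ and $R$, gives a barrier of $R$.

Every admissible subtree $R'$ of $J_R$ that contains $V(R)$ \emph{lifts} to a $\pi$-tree of $H$. For each $z_D\in V(R')$, we represent the one or two edges of $R'$ at $z_D$ by edges of $H$, and join their ends in $D$ by a possibly trivial path in $D$. In the lifted tree, $D$ is a region with $\deg_{R'}(z_D)\le2$ ports.

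\begin{lemma}\label{lem:flex}
Let $(H,\pi)$ be a flexible instance with $|\pi|\ge2$.
\begin{enumerate}[(a)]
\item If a connected induced subgraph $A$ is disjoint from some $\pi$-tree, then there is a $\pi$-tree that meets $A$ in exactly one vertex, which is a stub. In this tree $A$ is a region with one port.
\item If an edge $e$ is not a bridge of $H$, then $H-e$ has a $\pi$-tree.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(a), let $R$ be a pruned $\pi$-tree disjoint from $A$, and let $D$ be the component of $H-V(R)$ that contains $A$. As $R$ has no barrier, Lemma~\ref{lem:exchange} gives an admissible subtree of $J_R$ that contains $V(R)$ and has $z_D$ as a leaf. In its lift, $D$ is a region with one port. We substitute a shortest path in $D$ from this port to $A$.

For~(b), let $R$ be a pruned $\pi$-tree. We may assume that $e\in E(R)$. Subdivide $e$, in both $J_R$ and $R$, by a new vertex $w$ of capacity $2$, and apply Lemma~\ref{lem:exchange}. Suppose that outcome~(i) holds with a set $S$. Then $S\ne\{w\}$, since $e$ is not a bridge. Both edges at $w$ belong to the tree, so $S\setminus\{w\}$ also has the property in~(i). This set is a barrier of $R$, a contradiction. Hence outcome~(ii) holds, and we get an admissible tree that contains $V(R)$ and has $w$ as a leaf. We delete $w$ and lift the result.
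\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $t$. All graphs in the instances of this section have treewidth at most $t$. For integers $x\ge0$ and $k\ge1$, consider the following statement.
\begin{quote}
$\PP(x,k)$: every flexible instance $(H,\pi)$ of surplus at least $x$ has a $\pi$-tree of treedepth at least~$k$.
\end{quote}
We prove it by an induction with the following base and step.

\begin{lemma}\label{lem:base}
$\PP(2^j-1,\,j+1)$ holds for every $j\ge0$.
\end{lemma}

\begin{lemma}\label{lem:step}
$\PP(x,k)$ implies $\PP(x+t+1,\,k+1)$.
\end{lemma}

We first deduce the main results from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=s(G)$, and let $j$ be the number of $i\in\{0,\dots,s-1\}$ with $2^i\le t+1$. The sum in the theorem equals $x=2^j-1+(s-j)(t+1)$. Lemma~\ref{lem:base} and $s-j$ applications of Lemma~\ref{lem:step} give $\PP(x,s+1)$. If $\td(G)\ge x+1$, then a component of $G$ of largest treedepth, with one port placed anywhere, is a flexible instance of surplus at least $x$. It then contains a subcubic tree of treedepth at least $s+1$, a contradiction.
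\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Put $s=s(G)$, $w=\tw(G)+1$, $j=\lfloor\log w\rfloor+1$, and $y=2^j/w\in(1,2]$. By Theorem~\ref{thm:main} we have $w\le\td(G)\le2^s-1$, so $s\ge j$. The same theorem now gives $\td(G)<2^j+(s-j)w$. Hence
\[ s>\frac{\td(G)}{w}+j-y=\frac{\td(G)}{w}+\log w+\log y-y. \]
It remains to note that $\log y\ge y-1$ on $[1,2]$.
\end{proof}

The base case inserts a long path into a given $\pi$-tree.

\begin{proof}[Proof of Lemma~\ref{lem:base}]
By~\ref{T:log}, it suffices to find a $\pi$-tree that contains a path on $2^j$ vertices. If $|\pi|=1$, then $\td(H)\ge2^j$, and~\ref{T:dfs} gives such a path starting at the port.

Let $|\pi|\ge2$ and let $R$ be a pruned $\pi$-tree. By~\eqref{eq:count} it has $|\pi|-2$ full vertices. After deleting them from $H$, some component $A$ has treedepth at least $2^j$. If $A$ is disjoint from $R$, then Lemma~\ref{lem:flex}(a) makes it a region with one port, and we substitute the path given by the previous case.

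Otherwise choose $r\in V(A)\cap V(R)$ and, by~\ref{T:dfs}, a path $Q$ in $A$ that starts at $r$ and has $2^j$ vertices. Root $R$ at $r$. For every $v\in V(Q)\cap V(R)$ other than $r$, delete from $R$ the edge between $v$ and its parent. Each component of the resulting forest contains exactly one vertex of $Q$. So the union of this forest with $Q$ is a tree, and it connects the ports.

It remains to check the loads. Each common vertex of $Q$ and $R$ had load $2$ in $R$. The vertex $r$ gains at most one edge, and each other common vertex loses an edge and gains at most two. The remaining vertices of $Q$ have load at most $2$, and no load outside $Q$ increases.
\end{proof}

For the inductive step we look for two disjoint regions to which $\PP(x,k)$ applies. The next lemma handles the case of two subgraphs of large treedepth in which no $\pi$-tree can avoid a substantial part.

\begin{lemma}\label{lem:split}
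Assume $\PP(x,k)$. Let $(H,\pi)$ be an instance with $|\pi|\ge2$ that has a $\pi$-tree. Let $A_1,A_2$ be disjoint connected subgraphs of $H$, each of treedepth at least $x+|\pi|$. Suppose that
\begin{equation}\label{eq:unavoid}
\td(A_i-V(R))\le x+1\qquad\text{for every $\pi$-tree $R$ and }i=1,2.
\end{equation}
Then $H$ has a $\pi$-tree of treedepth at least $k+1$.
\end{lemma}
\begin{proof}
We use induction on $|V(H)|+|E(H)|$. Condition~\eqref{eq:unavoid} passes to regions: if $C$ is a region of a $\pi$-tree and $A'\subseteq A_i\cap C$, then substitution shows that $\td(A'-V(R'))\le x+1$ for every $\pi_C$-tree $R'$.

It therefore suffices to find a $\pi$-tree with disjoint regions $C_1,C_2$ such that
\begin{equation}\label{eq:goal}
\td(A_i\cap C_i)\ge x+|\pi_{C_i}|\qquad\text{for }i=1,2.
\end{equation}
Indeed, Lemma~\ref{lem:descent} applied to $(C_i,\pi_{C_i})$ and $A_i\cap C_i$ must then give outcome~(i). By $\PP(x,k)$ and substitution, $C_i$ has a $\pi_{C_i}$-tree of treedepth at least $k$. We substitute both trees and apply~\ref{T:two}. We now distinguish three cases.

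\paragraph*{Case 1: the instance is not flexible.}
Let $S$ be a barrier of a pruned $\pi$-tree $R$. For $i=1,2$, choose a component $A_i'$ of $A_i-S$ of treedepth at least $x+|\pi|-|S|\ge x+2$. By~\eqref{eq:unavoid} it meets $R$, so the component $C_i$ of $H-S$ that contains it is a region. By~\eqref{eq:barrier}, we have $|\pi_{C_i}|\ge2$ and $\td(A_i')\ge x+|\pi_{C_i}|$. If $C_1\ne C_2$, this gives~\eqref{eq:goal}. If $C_1=C_2$, we apply induction to this region and $A_1',A_2'$, and substitute the result.

\paragraph*{Case 2: the instance is flexible, and some edge $e\notin E(A_1)\cup E(A_2)$ is not a bridge.}
By Lemma~\ref{lem:flex}(b), $H-e$ has a $\pi$-tree. All the other assumptions also hold for $H-e$, so induction applies.

\paragraph*{Case 3: every edge outside $E(A_1)\cup E(A_2)$ is a bridge.}
Let $e$ be an edge of a shortest path from $A_1$ to $A_2$. Then $H-e$ has two components $C_1\supseteq A_1$ and $C_2\supseteq A_2$. If some $C_i$ carried no port of $\pi$, then the part of a $\pi$-tree lying in the other component would be a $\pi$-tree disjoint from $A_i$, contrary to~\eqref{eq:unavoid}. So both carry ports. Hence $C_1$ and $C_2$ are regions of any $\pi$-tree, each with at most $(|\pi|-1)+1$ ports. This gives~\eqref{eq:goal}.
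\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Assume $\PP(x,k)$, and let $(H,\pi)$ be a counterexample to $\PP(x+t+1,k+1)$ with the fewest vertices. Put $p=|\pi|$. Thus the instance is flexible, $\td(H)\ge x+t+1+p$, and no $\pi$-tree has treedepth at least $k+1$. Substitution gives two facts, the first by minimality and the second by $\PP(x,k)$ and~\ref{T:two}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:one} No $\pi$-tree has a flexible region $C\ne H$ of surplus at least $x+t+1$.
\item\label{F:two} No $\pi$-tree has two disjoint flexible regions of surplus at least $x$.
\end{enumerate}
Recall that a region with at most two ports is always flexible. By Lemma~\ref{lem:sep}, there are disjoint connected induced subgraphs $A_1,A_2$ with
\begin{equation}\label{eq:Ai}
\td(A_i)\ge x+p\quad\text{and}\quad\td(H-V(A_i))\ge x+p+1\qquad\text{for }i=1,2.
\end{equation}

\begin{claim}
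We have $p\ge2$.
\end{claim}
\begin{claimproof}
Suppose that there is only one port, at a vertex $r$. By symmetry, we may assume that a shortest path from $r$ to $A_1\cup A_2$ ends in $A_1$. Then $r$ and $A_1$ lie in one component $K_0$ of $H-V(A_2)$.

If $\td(K_0)\ge x+2$, put $K=K_0$ and $L=A_2$. Otherwise, by~\eqref{eq:Ai}, another component $L$ of $H-V(A_2)$ has treedepth at least $x+2$. In that case put $K=H[V(K_0)\cup V(A_2)]$. This graph is connected and contains $A_1$ and $A_2$, so $\td(K)\ge x+2$ by~\ref{T:two}.

In both cases $K$ and $L$ are disjoint connected induced subgraphs joined by an edge, with $r\in V(K)$, $\td(K)\ge x+2$, and $\td(L)\ge x+1$. A path in $K$ from $r$ to that edge, followed by the edge, is a $\pi$-tree. It has the region $K$ with two ports and the region $L$ with one port. This contradicts~\ref{F:two}.
\end{claimproof}

\begin{claim}\label{cl:outside}
Every $\pi$-tree $R$ satisfies $\td(H-V(R))\le x+t+1$.
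\end{claim}
\begin{claimproof}
Otherwise some component of $H-V(R)$ has treedepth at least $x+t+2$. By Lemma~\ref{lem:flex}(a), it is a region with one port of another $\pi$-tree. This contradicts~\ref{F:one}.
\end{claimproof}

By Lemma~\ref{lem:split}, condition~\eqref{eq:unavoid} fails for $A_1,A_2$. So one of them contains a connected induced subgraph $A$ that has treedepth at least $x+2$ and is disjoint from some $\pi$-tree. By~\eqref{eq:Ai}, we have $\td(H-V(A))\ge x+p+1$.

Lemma~\ref{lem:flex}(a) gives a $\pi$-tree that meets $A$ only in a stub $a$. Let $u$ be the neighbor of $a$ in this tree, and obtain $\pi'$ from $\pi$ by adding a port at $u$. Deleting $a$ shows that there is a $\pi'$-tree disjoint from $A$. Conversely, every $\pi'$-tree $R$ disjoint from $A$ extends to the $\pi$-tree $R+ua$, in which $A$ is a region with one port.

\begin{claim}\label{cl:second}
There are a pruned $\pi'$-tree $R$ and a connected induced subgraph $B$ with $\td(B)\ge x+2$ such that $R$, $A$, and $B$ are pairwise disjoint.
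\end{claim}
\begin{claimproof}
Let $H_0$ be a component of $H-V(A)$ of treedepth at least $x+p+1=x+|\pi'|$. If $u\notin V(H_0)$, take $B=H_0$ and any pruned $\pi'$-tree disjoint from $A$.

Otherwise $H_0$ contains a $\pi'$-tree. Apply Lemma~\ref{lem:descent} to $(H_0,\pi')$ and the subgraph $H_0$, obtaining a $\pi'$-tree $R$. In outcome~(i), the flexible region of $R$ is also a region of the $\pi$-tree $R+ua$, with the same ports. Together with $A$ it contradicts~\ref{F:two}. So outcome~(ii) holds. We let $B$ be a component of $H_0-V(R)$ of treedepth at least $x+2$, and then prune $R$.
\end{claimproof}

Fix $R$ and $B$ as in Claim~\ref{cl:second}, and let $R^+=R+ua$. The only stub of the $\pi$-tree $R^+$ is $a$, so by~\eqref{eq:count} it has exactly $p-1$ full vertices. Let $D$ and $D'$ be the components of $H-V(R)$ that contain $A$ and $B$, respectively.

\begin{claim}\label{cl:barrier}
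The $\pi$-tree $R^+$ has a barrier.
\end{claim}
\begin{claimproof}
Suppose first that $D=D'$. Take a shortest path $Q$ from $A$ to $B$ in $D$, and a path in $A$ from $a$ to the first vertex of $Q$. Adding both paths to $R^+$ gives a $\pi$-tree in which $A$ is a region with two ports and $B$ is a region with one port. This contradicts~\ref{F:two}, so $D\ne D'$.

The tree $R$ is also a $\pi$-tree. Form $J_R$ with the capacities given by $\pi$, and apply Lemma~\ref{lem:exchange} to the admissible tree $R+uz_D$. Outcome~(ii), with $v=z_{D'}$, would give an admissible tree containing $V(R)$, $z_D$, and $z_{D'}$. In its lift, $D$ and $D'$ would be disjoint regions with at most two ports each. Both have treedepth at least $x+2$, which contradicts~\ref{F:two}.

So outcome~(i) holds with some set $S$. The vertex $z_D$ is not saturated, so $S\subseteq V(R)$. Undoing the contractions, with $a$ in the place of $z_D$, we see that $S$ is a barrier of $R^+$.
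\end{claimproof}

Let $S$ be a barrier of $R^+$. Then $1\le|S|\le p-1$, so $H-S$ has a component $C$ with
\[ \td(C)\ge x+t+1+p-|S|\ge x+t+2. \]
By Claim~\ref{cl:outside}, $C$ meets $R^+$, and so it is a region of $R^+$. It contains at most $p-1-|S|$ full vertices.

Suppose that $a\in V(C)$. Then~\eqref{eq:count} gives $|\pi_C|\le p-|S|$, so $C$ has surplus at least $x+t+1$. Apply Lemma~\ref{lem:descent} to $(C,\pi_C)$ and the subgraph $C$, with $x+t+1$ in place of $x$, and substitute the result into $R^+$. Outcome~(i) contradicts~\ref{F:one}, and outcome~(ii) contradicts Claim~\ref{cl:outside}.

Hence $a\notin V(C)$. Since $A$ is connected and avoids $S$, it is disjoint from $C$. Now~\eqref{eq:count} gives $|\pi_C|\le p+1-|S|$, so $C$ has surplus at least $x+t$. Apply Lemma~\ref{lem:descent} in the same way, with $x+t$ in place of $x$. In outcome~(i), the resulting region and $A$ contradict~\ref{F:two}. In outcome~(ii), a $\pi$-tree misses a subgraph of treedepth at least $x+t+2$, contrary to Claim~\ref{cl:outside}. Thus there is no counterexample.
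\end{proof}

\section{Examples showing optimality}\label{sec:ex}

\paragraph*{Binomial trees.}
The binomial tree $B_n$ has a root of \emph{order} $n$, and each vertex of order $i$ has $i$ children, of orders $0,\dots,i-1$. For $n\ge1$ it consists of two copies of $B_{n-1}$ joined by an edge. Hence $\td(B_n)=n+1$ by~\ref{T:two} and~\ref{T:log}.

For $m\ge2$, define $F_{n,m}$ in the same way, except that a vertex of order $i$ has only the children of orders $\max\{0,i-m\},\dots,i-1$. Every subtree of $B_n$ in which each vertex has at most $m$ children is isomorphic to a subtree of $F_{n,m}$. Indeed, it can be embedded from the top down without decreasing any order, because the $j$-th largest child of a vertex of order at most $i$ has order at most $i-j$.

The next lemma proves the optimality in Theorem~\ref{thm:trees}. Its case $\Delta=3$ gives Theorem~\ref{thm:tight}(a).

\begin{lemma}
Let $d\ge1$ and $\Delta\ge3$. Every subtree of $B_{d-1}$ of maximum degree at most $\Delta$ has treedepth at most $d-\lfloor\frac{d-1}{\Delta-1}\rfloor+1+\log d$.
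\end{lemma}
\begin{proof}
Let $n=d-1$ and $m=\Delta-1$. After we delete the top vertex of the subtree, every vertex has at most $m$ children. It therefore suffices to show that
\[ \td(F_{n,m})\le n-\lfloor n/m\rfloor+1+\log(n+1). \]
Call a vertex of $F_{n,m}$ \emph{special} if its order is divisible by $m$. Every vertex has at most one special child. So a connected set of special vertices is a downward path, and its vertices have distinct orders.

Go through the orders $i\le n$ not divisible by $m$, from the largest to the smallest, and in one round delete all vertices of order $i$. We claim that each round deletes at most one vertex from each component. Suppose that distinct vertices $v,v'$ of order $i$ are in one component at the start of the round. The inner vertices of the path between them have orders greater than $i$ and have not been deleted, so they are special. They include the parents of $v$ and $v'$. Both parents have the same order, namely the unique multiple of $m$ in $\{i+1,\dots,i+m\}$, so they coincide. But a vertex has only one child of order $i$, a contradiction.

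After these $n-\lfloor n/m\rfloor$ rounds, only paths on at most $n+1$ vertices remain. The bound follows from~\ref{T:log}.
\end{proof}

\paragraph*{Powers of paths.}
Let $P_n^t$ be the graph on $\{1,\dots,n\}$ in which distinct vertices are adjacent if they differ by at most $t$. It has treewidth $t$ when $n>t$. Its treedepth is known~\cite{Gruber}, and a similar example appears in~\cite{HJMPUW}. We include the short lower bound, since we use the argument again below. It rests on a standard fact about separators (cf.~\cite{DKKM}).

\begin{lemma}\label{lem:cut}
If $G$ is connected and not complete, then there is a set $Z$ such that $G-Z$ has at least two components and $\td(G)=|Z'|+\td(G-Z')$ for every $Z'\subseteq Z$.
\end{lemma}
\begin{proof}
As long as the graph is connected, delete a vertex that lowers its treedepth by one. This process cannot exhaust $G$, because a graph that is not complete has treedepth less than its number of vertices. So it stops at a set $Z$ such that $G-Z$ has at least two components and $\td(G)=|Z|+\td(G-Z)$. For $Z'\subseteq Z$, fact~\ref{T:del} gives $\td(G)\le|Z'|+\td(G-Z')\le|Z|+\td(G-Z)$.
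\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}(b)]
We show by induction on $q\ge1$ that $\td(P_n^t)\ge tq$ whenever $n\ge(2^q-1)t$. For $q=1$, the graph contains a clique on $t$ vertices. For $q\ge2$ it is not complete, and the set $Z$ of Lemma~\ref{lem:cut} must contain a set $Z'$ of $t$ consecutive vertices. On one side of $Z'$ there are at least $(2^{q-1}-1)t$ vertices, so $\td(P_n^t)\ge t+t(q-1)$.

Now let $q=\lceil d/t\rceil$. By~\ref{T:del}, there is $n\le(2^q-1)t$ with $\td(P_n^t)=d$. As $n\ge d>t$, this graph has treewidth $t$. By~\ref{T:log}, each of its subtrees has treedepth at most $1+\log n<d/t+\log t+2$.
\end{proof}

\paragraph*{Thickened binomial trees.}
For a tree $T$, define a graph $T^{(t)}$ as follows. Take a clique $K_v$ on $t$ vertices for each $v\in V(T)$, and a set $M_e$ of $t$ further vertices for each $e\in E(T)$. For every edge $e=uv$, list the vertices of $K_u$, then those of $M_e$, then those of $K_v$, and put a copy of $P_{3t}^t$ on this list. These copies are glued along cliques in the pattern of $T$, so $T^{(t)}$ has treewidth $t$ whenever $T$ has an edge.

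\begin{lemma}\label{lem:thick}
Every tree $T$ satisfies $\td(T^{(t)})\ge t\cdot\td(T)$.
\end{lemma}
\begin{proof}
We use induction on $|V(T)|$; the case of one vertex is clear. Otherwise $T^{(t)}$ is not complete, and we take $Z$ from Lemma~\ref{lem:cut}. Then $Z$ contains a set $Z'$ of $t$ consecutive vertices of the list of some edge $e$. If it did not, every copy of $P_{3t}^t$ would stay connected after deleting $Z$, and every $K_v$ would keep a vertex, so $T^{(t)}-Z$ would be connected.

We have $Z'\subseteq K_u\cup M_e$ for an end $u$ of $e$. Let $T'$ be a component of $T-u$ of treedepth at least $\td(T)-1$. Then $T^{(t)}-Z'$ contains $(T')^{(t)}$, so $\td(T^{(t)})\ge t+t(\td(T)-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}(c)]
Let $G=B_n^{(t)}$ with $n\ge1$, so that $\tw(G)=t$ and $\td(G)\ge t(n+1)$. For $v\in V(B_n)$, let $W_v=K_v\cup M_e$, where $e$ is the edge from $v$ to its parent; for the root, let $W_v=K_v$. These sets partition $V(G)$. Every edge between two of them joins $K_v$ to $W_{v'}$ for some vertex $v$ and a child $v'$ of $v$.

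Let $R$ be a subcubic subtree of $G$. The vertices $v$ for which $R$ meets $W_v$ form a subtree of $B_n$. At most $3t$ edges of $R$ leave $K_v$, so every vertex of this subtree has at most $3t$ children. Therefore $|V(R)|\le2t\,a_n$, where $a_n=|V(F_{n,3t})|$.

Put $a_i=0$ for $i<0$. Then $a_n=1+a_{n-1}+\dots+a_{n-3t}$ for $n\ge0$. Since $\sum_{i=1}^{3t}2^{-i}<1$, we can choose $\lambda\in(1,2)$ with $\delta:=1-\sum_{i=1}^{3t}\lambda^{-i}>0$. Induction gives $a_n\le\lambda^n/\delta$. By~\ref{T:log},
\[ s(G)\le n\log\lambda+1+\log(2t/\delta). \]
As $\lambda$ and $\delta$ depend only on $t$, any $\varepsilon$ with $0<\varepsilon<1-\log\lambda$ works for all large $n$.
\end{proof}

\section{Conclusions}

We have shown that the best universal constant in the theorem of Czerwi\'nski, Nadara, and Pilipczuk is $1$. In their corollary on binary trees and paths, this improves the constant but does not change the exponent.

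Two questions remain. Let $c_t$ be the supremum of $\td(G)/s(G)$ over graphs of treewidth at most $t$. Our results give $c_1=2$ and $t<c_t\le t+1$ for all $t\ge1$, but they do not give the exact value of $c_t$ for any $t\ge2$. Also, the proof of Theorem~\ref{thm:main} selects subgraphs according to their treedepth, so it does not yield an efficient algorithm. Given a tree decomposition of $G$ of width $t$, can one find a subcubic tree of treedepth at least $\td(G)/(t+1)$ in polynomial time?

\end{document}
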